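\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Darboux--KP Chain and its Reductions\\ from a Hamiltonian Viewpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Darboux--KP chain is Hamiltonian with respect to a family of local
lattice Poisson brackets labelled by orderings of $\Z^2$. Each of Svinin's invariant
submanifolds $S_l^n$ is a generically symplectic Poisson submanifold for two of these
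brackets, and it is exactly the set where the two coincide. The submanifolds $S_l^1$ are
tri-Hamiltonian. Intersections of pairs of submanifolds give Hamiltonian lattices with
finitely many fields, among them all $l$-field reductions of the extended discrete KP
hierarchy.
\end{abstract}

\section{Introduction}

In \cite{s1} Svinin found a two-parameter family of invariant submanifolds of the
Darboux--KP (DKP) chain of Magri, Pedroni and Zubelli \cite{mpz}. We start with an outline
of his result.

Each site $i\in\Z$ of the chain carries a copy of the KP hierarchy, described by a space
$H_+(i)$ of Laurent series in $z$. Neighbouring copies are linked by a series $a(i)$. Put
$a^{[0]}(i)=1$ and $a^{[n+1]}(i)=a(i)a^{[n]}(i+1)$ for $n\in\Z$. For $n\ne0$ and $l\ge0$,
the constraint
\begin{equation}\label{constraint}
z^{l-n+1}a^{[n]}(i)\in H_+(i),\qquad i\in\Z,
\end{equation}
defines a submanifold $S_l^n$ to which all KP flows are tangent \cite{s1,s2}. On $S_0^n$
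one obtains the $n$th discrete KP hierarchy. On $S_0^n\cap S_{l-1}^{ln-r}$, $r\neq0$, one
obtains its $l$-field reduction. Up to inessential powers of $z$, the Lax operator of this
reduction is
\begin{equation}\label{lax}
Q^r=\Lambda^r+q_0^{(n,r)}\Lambda^{r-n}+\dots+q_{l-1}^{(n,r)}\Lambda^{r-ln},
\end{equation}
where $\Lambda$ is the shift in $i$. Inclusions between the $S_l^n$, Miura maps, further
invariant constraints and explicit forms of the flows were found in \cite{s2,s3,s4}.

There is a well-developed Hamiltonian theory of scalar difference operators
\cite{kup,or,dskw,izo}, which contains the discrete KP hierarchy and its classical
reductions. In the present setting it concerns the submanifolds $S_0^n$. Recently
Carpentier \cite{car} characterized the operators (\ref{lax}) among monic finite-band
operators and asked for the Hamiltonian structures of their hierarchies. We know of no
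lattice Poisson structure in the literature on the DKP chain itself, or on $S_l^n$ with
$l>0$.

Our purpose is to construct such structures and to strengthen the invariance theorem of
\cite{s1}. We attach a local Poisson bracket on the whole chain to each admissible
ordering of $\Z^2$, and show that all KP flows are Hamiltonian. The vector $(n,l+1)$
determines two orderings. For both of them $S_l^n$ is a \emph{Poisson submanifold}, so it
is invariant under the flow of every local Hamiltonian, the KP flows being a special case.
Moreover, $S_l^n$ is exactly the set where these two brackets agree, and the bracket
induced on it is nondegenerate.

The idea of summing a Casimir tensor over ordered pairs of flags is not new. It underlies
the brackets of Fock and Rosly \cite{fr}, the mixed products of Lu and Mouquin \cite{lm},
and the brackets on twisted polygons \cite{frs,mar}. We apply it to the subspaces $z^mU_i$,
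where the $U_i$ are points of the Sato Grassmannian. At a single site the resulting
$r$-matrix is of Cremmer--Gervais type \cite{cg}. The Bruhat--Poisson structure of the
restricted Grassmannian is studied in \cite{tum}.

Section 2 constructs the brackets. Section 3 treats the submanifolds $S_l^n$ and shows that
$S_l^1$ is tri-Hamiltonian. Section 4 deals with intersections, including those in which
neither submanifold has $l=0$. The setting is algebraic throughout: functions are
polynomials in finitely many coordinates, and $x=t_1$ is one of the times.

\section{DKP chain as a Hamiltonian system}

Let $L=\C((z^{-1}))$ and let $H_-\subset L$ consist of the series of negative degree. As in
\cite{s4}, a point of the DKP chain is a collection of series
\[
H^{(p)}(i)=z^p+\sum_{k\ge1}H^p_k(i)z^{-k}\quad(p\ge1),\qquad
a(i)=z+\sum_{k\ge0}a_k(i)z^{-k}.
\]
With $H_+(i)=\mathrm{span}(1,H^{(1)}(i),H^{(2)}(i),\dots)$, the commuting flows
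$\partial_p=\partial/\partial t_p$ are defined by
\begin{equation}\label{dkp}
(\partial_p+H^{(p)}(i))H_+(i)\subset H_+(i),\qquad
\partial_pa(i)=a(i)\bigl(H^{(p)}(i+1)-H^{(p)}(i)\bigr).
\end{equation}
Let $\cA$ be the algebra of polynomials in the $H^p_k(i)$ and $a_k(i)$. To recover the
form used in \cite{s1}, put $h_k=H^1_k$; the $H^p_k$ are related to the derivatives
$\partial_x^{p-1}h_k$ by a triangular change of variables. By the proof of Lemma 1 in
\cite{s1}, the constraint (\ref{constraint}) together with its $x$-derivatives reads
\begin{equation}\label{incl}
z^{l-n+1}a^{[n]}(i)H_+(i+n)\subset H_+(i).
\end{equation}

We pass to the Sato Grassmannian in the usual way \cite{mpz,fmp}. Introduce series
$w(i)=1+\sum_{k\ge1}w_k(i)z^{-k}$ with
\[
a(i)=z\,w(i+1)/w(i),\qquad \partial_pw(i)=(H^{(p)}(i)-z^p)w(i),
\]
and put $U_i=w(i)H_+(i)$. The $U_i$ are arbitrary complements of $H_-$ in $L$. Each has a
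basis
\[
b_\alpha(i)=z^\alpha+\sum_{\beta\ge1}\phi_{\alpha\beta}(i)z^{-\beta},\quad\alpha\ge0,
\qquad b_0(i)=w(i),
\]
and is the common kernel of the functionals
\[
b^*_\beta(i):\ \sum_kc_kz^k\mapsto c_{-\beta}-\sum_{\alpha\ge0}c_\alpha\phi_{\alpha\beta}(i),
\qquad\beta\ge1.
\]
The algebra of polynomials in the $\phi_{\alpha\beta}(i)$ is $\cB=\cA[w_k(0):k\ge1]$. We
give $\phi_{\alpha\beta}$ the weight $\alpha+\beta$. The subalgebra $\cA$ consists of the
invariants of the group $1+H_-$, which multiplies all $U_i$ by the same series.

Let $X=(X_i)$ be a sequence of linear operators on $L$, each of which raises the degree by
at most a bounded amount. Its infinitesimal action on the $U_i$ is the derivation
\[
\hat X\phi_{\alpha\beta}(i)=b^*_\beta(i)\bigl(X_ib_\alpha(i)\bigr)
\]
of $\cB$. As for any left action, $[\hat X,\hat Y]=-\widehat{[X,Y]}$. A series $c\in L$ is
regarded as a constant sequence of multiplication operators. Then (\ref{dkp}) says that
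$\partial_p=-\widehat{z^p}$. Also,
\begin{equation}\label{triv}
\hat cf=0\qquad\text{for } f\in\cA,\quad c\in\C\oplus H_-.
\end{equation}
The gradient of $f\in\cB$ is the sequence of finite rank operators
\[
f_i=\sum_{\alpha,\beta}\frac{\partial f}{\partial\phi_{\alpha\beta}(i)}\,
b_\alpha(i)\otimes b_\beta^*(i),\qquad\text{so that}\quad
\hat Xf=\sum_i\tr(f_iX_i).
\]

For $u=(i,m)\in\Z^2$ we write
\[
U_u=z^mU_i,\qquad X_u=z^mX_iz^{-m},\qquad f_u=z^mf_iz^{-m}.
\]
We call $m$ the height of $u$, identify $i$ with $(i,0)$, and put $e=(0,1)$. The basic
property of gradients is
\begin{equation}\label{grad}
f_uL\subset U_u,\qquad f_uU_u=0.
\end{equation}
There is an $N$, the same for all shifts of $f$, such that $f_i$ kills the series of degree
less than $-N$ and takes values of degree at most $N$. Hence any sum
$\sum_uc_uf_u$ with scalar coefficients converges to an operator raising the degree by at
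most $2N$. Moreover, $\tr(f_ug_{u'})$ and $\tr(f_ug_{u'}y_{u''})$ vanish unless the heights
involved are within a bounded distance of each other. For this reason all sums of traces
below are finite.

For $k\in\Z$ and a function $\chi$ on $\Z^2$, define the sequence $X^{k,\chi}$ by
$X^{k,\chi}_iz^{k-m}=\chi(i,m)z^{-m}$.

\begin{lemma}\label{l1}
For $g\in\cB$, the coefficient of $z^k$ in $\sum_u\chi(u)g_u(1)$ equals $\hat X^{k,\chi}g$.
The operator $\bar g=\sum_{u\in\Z^2}g_u$ is multiplication by the series
$\sum_kz^k\,\widehat{z^{-k}}g$.
\end{lemma}

\begin{proof}
Let $[z^k]$ denote the coefficient of $z^k$. Computing the trace in the basis $z^{k-m}$
gives
\[
\tr(g_iX^{k,\chi}_i)=\sum_m\chi(i,m)[z^{k-m}]\,g_i(z^{-m})
=\sum_m\chi(i,m)[z^k]\,g_{(i,m)}(1).
\]
The operator $\bar g$ is continuous and commutes with $z$, so it is multiplication by
$\bar g(1)$. It remains to take $\chi=1$.
\end{proof}

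\noindent{\it Definition 1.} A total order $\prec$ on $\Z^2$ is \emph{admissible} if it is
invariant under translation by $e$ and if, for each $m$, one has $(i,0)\prec(j,m)$ whenever
$j-i$ is large enough.

\medskip
For example, every irrational $\vartheta$ gives the admissible order by the value of
$i-\vartheta m$. Put $\epsilon(u,u')=1,0,-1$ according as $u\prec u'$, $u=u'$ or
$u\succ u'$, and define
\begin{equation}\label{br}
\{f,g\}=\sum_i\tr(f_iX^g_i),\qquad X^g_u=\frac12\sum_{u'\in\Z^2}\epsilon(u,u')\,g_{u'}.
\end{equation}
This is a biderivation of $\cB$. It is skew-symmetric because $\epsilon$ is odd and
invariant under $e$. In coordinates,
\begin{equation}\label{coord}
\{\phi_{\alpha\beta}(i),\phi_{\alpha'\beta'}(j)\}
=\frac12\sum_{m=-\alpha'-\beta}^{\alpha+\beta'}\epsilon\bigl(i,(j,m)\bigr)\,
b^*_\beta(i)\bigl(z^mb_{\alpha'}(j)\bigr)\;b^*_{\beta'}(j)\bigl(z^{-m}b_\alpha(i)\bigr).
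\end{equation}
Finally, define densities $\rho_p(j)\in\cA$ and formal sums $\cH_p$ by
\[
\ln\frac{a(j)}{z}=\sum_{p\ge1}\rho_p(j)z^{-p},\qquad\cH_p=\sum_{j\in\Z}\rho_p(j).
\]

\begin{theorem}\label{t1}
For every admissible order, formula (\ref{br}) defines a Poisson bracket on $\cA$. It is
local: for $f,g\in\cA$ one has $\{f,\Lambda^jg\}=0$ when $|j|$ is large. All flows of the
DKP chain are Hamiltonian:
\[
\partial_pf=\{\cH_p,f\},\qquad f\in\cA,\quad p\ge1.
\]
\end{theorem}

\begin{proof}
Expanding the traces, we can write $\{f,g\}=\sum r^{AB}\,\hat E_Af\,\hat E_Bg$. Here the
$E_A$ are the matrix units at all sites, and the constants $r^{AB}$ are skew-symmetric. In
the cyclic sum of $\{f,\{g,y\}\}$, the terms in which $g$ is differentiated twice add up to
\[
\sum r^{AB}r^{CD}\,\hat E_Af\;\hat E_Dy\;[\hat E_B,\hat E_C]g
=-\sum_i\tr\bigl(g_i[X^y_i,X^f_i]\bigr).
\]
Consequently
\begin{equation}\label{jac}
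\sum_{\rm cyc}\{f,\{g,y\}\}=-\sum_{\rm cyc}\sum_i\tr\bigl(f_i[X^g_i,X^y_i]\bigr).
\end{equation}
The right-hand side equals
\[
-\frac14\sum\bigl[\epsilon(u,u')\epsilon(u,u'')+\epsilon(u',u'')\epsilon(u',u)
+\epsilon(u'',u)\epsilon(u'',u')\bigr]\tr\bigl(f_u[g_{u'},y_{u''}]\bigr),
\]
summed over triples modulo simultaneous translation by $e$. If the three points are
distinct, the sum of signs is $1$: the least and the greatest point contribute $1$ each,
and the middle one contributes $-1$. If two points coincide, the trace vanishes by
(\ref{grad}). Thus
\begin{equation}\label{jac2}
\sum_{\rm cyc}\{f,\{g,y\}\}=-\frac14\sum_i\tr\bigl(f_i[\bar g,\bar y]\bigr).
\end{equation}
This is zero, since $\bar g$ and $\bar y$ are multiplication operators by Lemma \ref{l1}.
An element of $1+H_-$ conjugates all the $f_u$ by one and the same operator. It therefore
preserves the bracket, and $\cA$ is a Poisson subalgebra.

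Let $f,g\in\cB$ and $j\to\pm\infty$. By admissibility, eventually $\epsilon=\pm1$ on all
nonzero terms of $\{f,\Lambda^jg\}$, and then
\begin{equation}\label{far}
\{f,\Lambda^jg\}=\pm\frac12\sum_i\tr\bigl(f_i\,\overline{\Lambda^jg}\bigr).
\end{equation}
If $g\in\cA$, then $\overline{\Lambda^jg}\in H_-$ by Lemma \ref{l1} and (\ref{triv}). If
also $f\in\cA$, then (\ref{far}) vanishes by (\ref{triv}). This proves locality.

Write $\ln w(j)=\sum_p\omega_p(j)z^{-p}$, so that $\rho_p(j)=\omega_p(j+1)-\omega_p(j)$.
For $k\ge0$ we have $\widehat{z^{-k}}\omega_p(j)=\delta_{kp}$, whence
$\overline{\omega_p(j)}\in z^p+H_-$. For $f\in\cA$, formula (\ref{far}) now gives
$\{\omega_p(j),f\}=\pm\frac12\partial_pf$ when $\pm j$ is large. The sum
$\sum_j\{\rho_p(j),f\}$ telescopes to $\partial_pf$.
\end{proof}

\noindent{\it Remark 1.} By (\ref{dkp}), $\{\cH_p,\rho_k(j)\}=H^p_k(j+1)-H^p_k(j)$ is a total
difference. So the Hamiltonians $\cH_p$ are in involution.

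\section{Invariant submanifolds from Hamiltonian point of view}

From now on $d=l+1$, $v=(n,d)$ and $S_v=S_l^n$. We use the same symbol for the lift of
$S_v$ to the space of sequences $(U_i)$. By (\ref{incl}) it is given by
\[
U_{u+v}\subset U_u,\qquad u\in\Z^2,
\]
that is, by the vanishing of all the functions
\begin{equation}\label{J}
J^v_{\alpha\beta}(i)=b^*_\beta(i)\bigl(z^db_\alpha(i+n)\bigr)
=\phi_{\alpha,\beta+d}(i+n)-\phi_{\alpha+d,\beta}(i)
-\sum_{s=1}^d\phi_{\alpha s}(i+n)\phi_{d-s,\beta}(i).
\end{equation}
At a point of $S_v$, differentiation gives
$\hat XJ^v_{\alpha\beta}(i)=b^*_\beta(i)\bigl((X_{i+v}-X_i)z^db_\alpha(i+n)\bigr)$. Hence
$\hat X$ annihilates all $J^v$ at this point if and only if
\begin{equation}\label{tan}
(X_{u+v}-X_u)\,U_{u+v}\subset U_u\qquad\text{for all }u.
\end{equation}

We need coordinates on $S_v$ and on double intersections. Let $S$ be either $S_v$ or
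$S_v\cap S_{v'}$, where $v'=(n',d')$, $d'\ge1$, is not proportional to $v$. Let $\cA_S$ and
$\cB_S$ be the restrictions of $\cA$ and $\cB$ to $S$. We label the coordinates of weight
$k$ by the points of a strip:
\[
\varphi_k(i,m)=\phi_{k-m,m}(i),\qquad (i,m)\in P_k=\Z\times\{1,\dots,k\}.
\]
Let $G_k$ be the graph on $P_k$ in which two points are joined if they differ by $v$ or,
in the second case, by $v'$. The \emph{linear part} of a function on $S$ of weight $k$ is
its class modulo products of functions of positive weight.

\begin{lemma}\label{l2}
1) The ideal of $S$ is generated by the functions $J$. The algebra $\cB_S$ is freely
generated by the $\varphi_k(u)$, $k\ge1$, with one arbitrarily chosen point $u$ in each
component of $G_k$. The linear part of $\varphi_k(u)$ depends only on the component of $u$.

2) The algebra $\cA_S$ is a polynomial algebra. The linear parts of its elements of weight
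$k$ are the combinations of components of $G_k$ with zero sum of coefficients. Any
homogeneous elements whose linear parts form bases of these spaces are free generators.
\end{lemma}

\begin{proof}
1) The functions $J$ of weight $k$ correspond to the edges of $G_k$. Indeed, the linear
terms of (\ref{J}) are $\varphi_k(u+v)-\varphi_k(u)$, with $u=(i,\beta)$ and
$k=\alpha+\beta+d$. Choose a spanning tree and a root in each component. The $J$ of the
tree edges and the $\varphi_k$ of the roots freely generate $\cB$, because their linear
terms form a basis and all other terms involve only coordinates of lower weight. It remains
to show that the other $J$ lie in the ideal generated by those of the tree edges. For
$S=S_v$ there are no other edges.

In the second case, decompose $z^{d'}b_\alpha(i+n+n')$ along $U_{i+n}\oplus H_-$ as
\[
b_{\alpha+d'}(i+n)+\sum_{s=1}^{d'}\phi_{\alpha s}(i+n+n')\,b_{d'-s}(i+n)
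+\sum_{s\ge1}J^{v'}_{\alpha s}(i+n)z^{-s}.
\]
Multiplying by $z^d$ and applying $b_\beta^*(i)$, we get
\[
J^{v+v'}_{\alpha\beta}(i)\equiv J^v_{\alpha+d',\beta}(i)+J^{v'}_{\alpha,\beta+d}(i+n)
\]
modulo the ideal $I_{<k}$ generated by the $J^v$ and $J^{v'}$ of weight less than
$k=\alpha+\beta+d+d'$. The left-hand side is symmetric in $v$ and $v'$. So the signed sum
of the $J$ around each parallelogram $u$, $u+v$, $u+v+v'$, $u+v'$ of $G_k$ lies in
$I_{<k}$. A simple cycle of $G_k$ lies in a planar grid $u+\Z v+\Z v'$. Since the strip is
convex, all parallelograms enclosed by the cycle belong to $G_k$. Thus the signed sum around
every cycle lies in $I_{<k}$, and induction on $k$ finishes the argument.

2) Each orbit of $1+H_-$ has exactly one point with $w(0)=1$. Therefore $\cA_S$ is
isomorphic to the quotient of $\cB_S$ by the generators $w_k(0)=\varphi_k(0,k)$. Since
$\widehat{z^{-k}}\varphi_k(u)=1$, the linear part of an invariant has zero sum of
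coefficients. Such combinations project isomorphically onto the linear parts in the
quotient, and the claim follows.
\end{proof}

Let $n\ne0$ and $\ell(i,m)=di-nm$. We define two admissible orders $\prec_v^+$ and
$\prec_v^-$ by comparing lexicographically the triples
\[
\bigl(\ell(i,m),\ i\bmod|n|,\ \pm m\bigr).
\]
The first two entries label the \emph{lines} $u+\Z v$. In both orders the lines are
intervals, and they succeed one another like the integers. The two orders differ only in
the direction along each line. Denote the corresponding brackets by $\{\,,\}^\pm$. They
are invariant under $\Lambda^n$. If $n$ and $d$ are coprime, the second entry is
superfluous and the brackets are invariant under $\Lambda$. In that case they are the two
one-sided limits of the brackets with irrational $\vartheta\to n/d$.

\begin{theorem}\label{t2}
Let $n\ne0$ and $l\ge0$.
\begin{enumerate}
\item[1)] $S_l^n$ is a Poisson submanifold for both brackets $\{\,,\}^\pm$. That is, if
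$f\in\cA$ vanishes on $S_l^n$, then so does $\{f,g\}^\pm$ for every $g\in\cA$.
\item[2)] $S_l^n$ is exactly the set of points of the DKP chain at which the two brackets
coincide.
\item[3)] The induced bracket is nondegenerate: for algebraically independent
$y_1,\dots,y_N\in\cA_{S_v}$ there are $f_1,\dots,f_N\in\cA_{S_v}$ with
$\det\{y_r,f_s\}\not\equiv0$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) No point lies strictly between $u$ and $u+v$, so
\[
X^g_{u+v}-X^g_u=\mp\tfrac12(g_u+g_{u+v}).
\]
On $S_v$ this operator kills $U_{u+v}$ by (\ref{grad}). Now apply (\ref{tan}) and Lemma
\ref{l2}.

2) We have
\begin{equation}\label{jump}
\{f,g\}^+-\{f,g\}^-=\sum_i\sum_{s\ne0}\sgn(s)\tr(f_ig_{i+sv}).
\end{equation}
On $S_v$ one has $f_ig_{i+sv}=0$ for $s>0$ and $g_{i+sv}f_i=0$ for $s<0$, so (\ref{jump})
vanishes.

Conversely, fix a point at which some $J^v_{\alpha\beta}(i)\ne0$. For
$f=\phi_{0\beta}(i)$ and $g=\phi_{\alpha d}(i+n)$, the sum (\ref{jump}) equals
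$J^v_{\alpha\beta}(i)$. These functions are not in $\cA$, so we correct them. Subtract from
$f$ the finite sum $\sum_pc_p\omega_p(j)$, where $c_p$ is the value of
$\widehat{z^{-p}}f$ at our point. The differential of the result annihilates the orbit of
$1+H_-$, so at this point it is the differential of an element of $\cA$. Correct $g$ in the
same way at a site $j'$. Only bounded values of $s$ contribute to (\ref{jump}), with a
bound independent of $j$ and $j'$. If these sites are far from each other and from $i$, the
corrections do not change (\ref{jump}).

3) By the chain rule we may assume that the $y_r$ belong to a system of free generators.
The components of $G_k$ are the nonempty intersections of $P_k$ with lines. By Lemma
\ref{l2} we can choose generators with linear parts $\varphi_k(u^+)-\varphi_k(u^-)$, where
$u^-\prec u^+$ lie on lines that are consecutive among those meeting $P_k$. Let $y_r$ have
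weight $k_r\le k_0$ and points $u_r^\pm$. Let $\theta_r(u)=1$ if the line of $u$ comes after
that of $u_r^-$, and $\theta_r(u)=0$ otherwise.

The bracket (\ref{coord}) has no constant term, and only the two extreme values of $m$ give
linear terms. It follows that the linear part of $\{\varphi_k(u),\varphi_K(u')\}$ is
\begin{equation}\label{lin}
\tfrac12\Delta(u,u'+ke)-\tfrac12\Delta(u',u+Ke),\qquad
\Delta(u,u')=\epsilon(u,u')\bigl(\varphi_{k+K}(u')-\varphi_{k+K}(u)\bigr).
\end{equation}
Put $K_s=d+sk_0$, so that every line meets $P_{K_s}$. Let $f_s$ be the generator of weight
$K_s$ attached to the two lines between which $\theta_s(\,\cdot+k_se)$ jumps. The function
$\theta_s$ itself does not jump there, because $n\neq0$.

Evaluate the linear parts of all $\{y_r,f_s\}$ at $\varphi_{k_s+K_s}(u)=\theta_s(u)$,
$s=1,\dots,N$, with the coordinates of all other weights equal to zero. The $(r,s)$ entry
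vanishes unless $k_r=k_s$. If $k_r=k_s$, then
$\Delta(u,u')=\theta_s(u)+\theta_s(u')-2\theta_s(u)\theta_s(u')$. Taking differences of
(\ref{lin}) in both arguments gives the entry
\[
-\bigl(\theta_s(u_r^+)-\theta_s(u_r^-)\bigr)=-\delta_{rs}.
\]
So the homogeneous term of degree $N$ in $\det\{y_r,f_s\}$ is not zero.
\end{proof}

The invariance theorem of \cite{s1} follows from part 1) with $g=\rho_p(j)$. Part 3) shows
that at a generic point of $S_l^n$ the Hamiltonian vector fields move any finite set of
free coordinates independently. In particular, $\cA_{S_v}$ has no nonconstant Casimir
functions.

For $n=1$ there are two more brackets. Here $\ell(i,m)=di-m$. For $\kappa=0,\pm1$ put
\[
\{f,g\}_\kappa=\frac12\sum_i\sum_{u}\epsilon_\kappa(u-i)\tr(f_ig_uz^\kappa),\qquad
\epsilon_\kappa(u)=\sgn\Bigl(\ell(u)+\frac\kappa2\Bigr),
\]
with $\sgn0=0$. These brackets are skew-symmetric because
$\epsilon_\kappa(\kappa e-u)=-\epsilon_\kappa(u)$. The bracket $\{\,,\}_0$ is the mean of
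$\{\,,\}^\pm$, so it agrees with both on $S_l^1$.

\begin{proposition}\label{p1}
For every $l\ge0$, the three brackets $\{\,,\}_\kappa$ restrict to compatible local Poisson
brackets on $S_l^1$. They satisfy $\{\cH_p,f\}_\kappa=\partial_{p+\kappa}f$, where
$\partial_0=0$.
\end{proposition}

\begin{proof}
Now $X^g_u=\frac12\sum_{u'}\epsilon_\kappa(u'-u)g_{u'}z^\kappa$. Since $X^g_{u+v}=X^g_u$,
the brackets restrict to $S_l^1$. Invariance under $1+H_-$, locality and the formula for
the flows are obtained as in Theorem \ref{t1}, because $z^\kappa H_-\subset\C\oplus H_-$.

Formula (\ref{jac}) applies to any combination $\sum\lambda_\kappa\{\,,\}_\kappa$. Its
right-hand side is a combination of the traces
\[
T=\tr\bigl(f_{i_1}z^{m_1}g_{i_2}z^{m_2}y_{i_3}z^{m_3}\bigr),
\]
minus the same combination with $g$ and $y$ exchanged. Put $u_r=(i_{r+1}-i_r,m_r)$, with
indices modulo $3$. Each ordered pair $(\kappa,\kappa')$ with
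$m_1+m_2+m_3=\kappa+\kappa'$ contributes, after symmetrization in $\kappa$ and $\kappa'$,
\[
\tfrac14\lambda_\kappa\lambda_{\kappa'}\,c\,T,\qquad
c=\tfrac12\sum_{r\ne s}\epsilon_\kappa(u_r)\epsilon_{\kappa'}(u_s).
\]
The integers $\ell(u_r)$ add up to $-\kappa-\kappa'$. Let $\sigma_r$ be their signs. Then
$\epsilon_\kappa(u_r)$ is $\sigma_r$ if $\sigma_r\ne0$, and is $\kappa$ otherwise. Up to
renumbering there are four cases.
\begin{itemize}
\item No $\sigma_r$ is zero. They are not all equal, since $|\kappa+\kappa'|\le2$. So
$c=-1$.
\item Only $\sigma_1$ is zero. Then
$c=\sigma_2\sigma_3+\frac12(\kappa+\kappa')(\sigma_2+\sigma_3)=-1$, because
$\sigma_2=\sigma_3$ forces $\kappa+\kappa'=-2\sigma_2$.
\item Only $\sigma_3$ is nonzero. Then $\kappa+\kappa'\ne0$ and
$c=\kappa\kappa'-|\kappa+\kappa'|=-1$.
\item All $\sigma_r$ are zero. Then the $u_r$ are multiples of $v$ with zero sum. One of
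them is a nonnegative multiple, so $T=0$ on $S_l^1$ by (\ref{grad}).
\end{itemize}
Thus on $S_l^1$ we may put $c=-1$ throughout. For a given pair $(\kappa,\kappa')$, the sum
of all $T$ is $\sum_i\tr(f_i\bar g\bar yz^{\kappa+\kappa'})$. This is symmetric in $g$ and
$y$, so (\ref{jac}) vanishes.
\end{proof}

\section{Hamiltonian reductions}

Let $S=S_v\cap S_{v'}$, where $v=(n,d)$ and $v'=(n',d')$ are not proportional, $n\ne0$, and
$d$, $d'$ are coprime. The value $n'=0$ is allowed. Put
\[
M=\Z v+\Z v',\qquad dn'-nd'=\ell(v')=\delta D,\qquad\delta=\pm1,\quad D\ge1.
\]
The lattice $M$ has index $D$, and for every $m$ the points $(0,m),\dots,(D-1,m)$ represent
its cosets. The reductions (\ref{lax}) correspond to $v=(n,1)$, $v'=(ln-r,l)$ and $D=|r|$.

First we single out the lattice fields. Let $\fc$ be the algebra of sequences $X$ with
$X_{u+v}=X_{u+v'}=X_u$. Its homogeneous elements are the $X^{k,\chi}$ with $M$-periodic
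$\chi$, and
\begin{equation}\label{prod}
X^{k,\chi}X^{k',\chi'}=X^{k+k',\chi''},\qquad\chi''(u)=\chi(u)\chi'(u-ke).
\end{equation}
Let $\fc_-\subset\fc$ consist of the sums $\sum_{k\ge1}X^{k,\chi_k}$. The group
$\cN=1+\fc_-$ acts on $S$. We denote its algebra of invariants by $\cC\subset\cA_S$. If
$D=1$, then $\cN=1+H_-$ and $\cC=\cA_S$.

\begin{lemma}\label{l3}
The algebra $\cC$ is freely generated by the shifts of $dd'$ fields. For the reductions
(\ref{lax}) one can take the fields $q^{(n,r)}_0,\dots,q^{(n,r)}_{l-1}$. If $D>1$, the
larger algebra $\cA_S$ is not generated by the shifts of finitely many elements.
\end{lemma}

\begin{proof}
In $G_{d+d'}$ each point admits exactly one of the two steps $+v$, $-v'$. This step adds
$d$ to the height modulo $d+d'$. After $d+d'$ steps every height has been visited, and the
total displacement is $d'v-dv'=(\pm D,0)$. So $G_{d+d'}$ consists of $D$ infinite paths,
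one in each coset of $M$. For $k>d+d'$, every point of $P_k$ is joined to $P_{d+d'}$ by
steps $-v$, and again there is one component in each coset. The last assertion now follows
from Lemma \ref{l2}.

For $k<d+d'$ the components of $G_k$ are finite segments of these paths, and $\Lambda$
permutes them freely. Counting vertices minus edges per site, we find that the number of
orbits is
\[
\nu_k=k-\max(k-d,0)-\max(k-d',0)=\min(k,d,d',d+d'-k).
\]
These numbers add up to $dd'$.

The element $1+X^{k,\chi}$ adds $\chi(u)$ to $\varphi_k(u)$ and fixes the coordinates of
lower weight. Solving weight by weight, we write each point of $S$ uniquely as
\begin{equation}\label{slice}
N\cdot U',\qquad N\in\cN,\quad\text{with } w(0)=\dots=w(D-1)=1\text{ at }U'.
\end{equation}
Both $N$ and $U'$ depend polynomially on the point. As in Lemma \ref{l2}, it follows that
$\cC$ is a polynomial algebra whose linear parts are the combinations of components with
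zero sum on each coset. For $k\ge d+d'$ there are no nonzero combinations of this kind. For
$k<d+d'$ they form a submodule of finite codimension in a free
$\C[\Lambda,\Lambda^{-1}]$-module of rank $\nu_k$. This ring is a principal ideal domain,
so the submodule is free of rank $\nu_k$. Lifting its bases gives the fields.

For the reductions (\ref{lax}) put $w_{(i,m)}=z^mw(i)$. The proof of Proposition 2 in
\cite{s1} gives
\[
w_{i+v'}=w_{i+lv}+\sum_{k=1}^lq^{(n,r)}_{k-1}(i+n')\,w_{i+(l-k)v}.
\]
An element of $\cN$ acts on all these series by the same operator, so the coefficients
belong to $\cC$. Their linear parts are $w_k(i+n')-w_k(i+n'+r)$, which form the required
bases.
\end{proof}

Define $\{\,,\}^M$ by formula (\ref{br}) for the order $\prec_v^\delta$, keeping in $X_u^g$
only the terms with $u'\in u+M$. This bracket is invariant under $\Lambda$.

\begin{theorem}\label{t3}
The bracket $\{\,,\}^M$ restricts to $S$ and is a Poisson bracket on $\cC$. Every flow
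$\partial_p$ with $pe\in M$ preserves $\cC$ and is Hamiltonian, with a density in $\cC$. In
particular, if $D=1$, then $S$ is a Poisson submanifold of the DKP chain, the bracket on it
is local, and all flows are Hamiltonian.
\end{theorem}

\begin{proof}
Tangency to $S_v$ is checked as in Theorem \ref{t2}. The operator $X^g_{u+v'}-X^g_u$
involves only those $g_{u'}$ for which $u'\in u+M$ lies between $u$ and $u+v'$, the ends
included. By the choice of $\delta$, these points are $u+sv$ and $u+v'-sv$ with $s\ge0$. On
$S$, the operators $g_{u+sv}$ take values in $U_u$, and the operators $g_{u+v'-sv}$ kill
$U_{u+v'}$. So (\ref{tan}) holds for $v'$ as well.

An element of $\cN$ conjugates all gradients attached to one coset by the same operator.
Hence $\cC$ is closed under the bracket. Formulas (\ref{jac2}) and (\ref{far}) remain valid
if $\bar g$ is replaced by the sequence $\bar g_u=\sum_{u'\in u+M}g_{u'}$, which lies in
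$\fc$. Apply Lemma \ref{l1} to the indicator functions of the cosets. For $g\in\cC$ it
shows that no $\bar g_u(1)$ contains positive powers of $z$. Since
$\bar g_u(z^m)=z^m\bar g_{u-me}(1)$, the sequence $\bar g$ does not raise the degree. For
$g,y\in\cC$ we conclude that $[\bar g,\bar y]\in\fc_-$, so (\ref{jac2}) vanishes for
$f\in\cC$.

Let $pe\in M$. For $X=\sum_kX^{k,\chi_k}\in\fc_-$, let $\mu(X)$ be the sum of the $D$
values of $\chi_p$ on the cosets. By (\ref{prod}), $\mu$ vanishes on commutators, so
$\mu(\ln N)$ is additive on $\cN$. Using (\ref{slice}), define a function on $S$ by
$F=\mu(\ln N)$. Then $\hat XF=\mu(X)$ for $X\in\fc_-$. The invertible elements $X^{0,\chi}$
of $\fc$ preserve the condition on $U'$ in (\ref{slice}), and conjugation by them preserves
$\mu$. Hence $\hat X^{0,\chi}F=0$. The same relations hold for every $\Lambda^jF$.

It follows that $\rho=\Lambda F-F$ belongs to $\cC$ and, by Lemma \ref{l1}, that
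$\overline{\Lambda^jF}\in z^p+\fc_-$. For $f\in\cC$, formula (\ref{far}) gives
$\{\Lambda^jF,f\}^M=\pm\frac12\partial_pf$ when $\pm j$ is large. Therefore
$\partial_pf=\sum_j\{\Lambda^j\rho,f\}^M$, and this sum is finite. If $D=1$, then
$\{\,,\}^M=\{\,,\}^\delta$ and Theorem \ref{t1} applies.
\end{proof}

\noindent{\it Remark 2.} For the operators (\ref{lax}), the condition $pe\in M$ means that
$r$ divides $pn$. These are the flows of the hierarchies of \cite{car}, so all those
hierarchies are Hamiltonian. We expect that in this scalar case the bracket can also be
extracted from the quadratic $r$-matrix brackets of \cite{or,dskw,izo}. For $D>1$ we do not
claim that $\{\,,\}^M$ is local.

\begin{proposition}\label{p2}
Let $n=1$ and $D=1$. Then $S$ is a Poisson submanifold of $S_v$ for $\{\,,\}_\kappa$
whenever $\kappa\delta n'\ge-1$. Thus the lattice on $S$ is bi-Hamiltonian, and it is
tri-Hamiltonian if $n'=1$.
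\end{proposition}

\begin{proof}
The case $\kappa=0$ is contained in Theorem \ref{t3}. For $\kappa=\pm1$ put
$t=(1-\kappa\delta)/2\in\{0,1\}$. The signs $\epsilon_\kappa(u'-u)$ and
$\epsilon_\kappa(u'-u-v')$ differ exactly on the line through $u+tv'$. Hence
\[
X^g_{u+v'}-X^g_u=\pm\sum_{s\in\Z}g_{u+tv'+sv}\,z^\kappa .
\]
On $S$, the terms with $s\ge0$ take values in $U_u$. Since $e=\delta(n'v-v')$, we have
\[
(u+v'+\kappa e)-(u+tv'+sv)=tv'+(\kappa\delta n'-s)v.
\]
For $s\le-1$ both coefficients on the right are nonnegative. Then
$z^\kappa U_{u+v'}\subset U_{u+tv'+sv}$, and the corresponding term kills $U_{u+v'}$. This
proves (\ref{tan}) for $v'$. Finally, $n'=(d'+\delta)/d\ge0$, so the value $\kappa=\delta$
is always allowed.
\end{proof}

\noindent{\it Remark 3.} If $D=1$ and $nn'\ne0$, no flow vanishes on $S$, and so none of the
brackets above is zero. Indeed, suppose that $\partial_p=0$ on $S$. By (\ref{dkp}) the
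$H^p_k(i)$ are then invariant under $\Lambda$. By Lemma \ref{l3} they are constant, and they
vanish because their weights are positive. So $z^p\in H_+(i)$ everywhere on $S$. Now define
$\zeta=z+O(1)$ and a point of $S$ by
\[
z=\zeta^{\delta n'd}(\zeta+1)^{-\delta nd'},\qquad
U_{sv+tv'}=\zeta^{sd}(\zeta+1)^{td'}\,\C[\zeta].
\]
Since $n$ and $n'$ have the same sign, one exponent in the formula for $z$ is negative. At
this point $z^p\notin H_+(i)=\C[\zeta]$, a contradiction.

\medskip
As a check, consider $S_0^n\cap S_0^{n+1}$ with $n\ge1$. Its single field is
$a_0(i)=w_1(i+1)-w_1(i)$. The function $R(i,j)=w_2(j)-\phi_{11}(i)-w_1(i)w_1(j)$ vanishes on
$S$ for $j-i=n$ and $j-i=n+1$. For $j\ge i$, formula (\ref{coord}) gives
\[
\{w_1(i),w_1(j)\}=-\tfrac12\bigl(h_1(i)+h_1(j)\bigr)-
\begin{cases}R(i,j),&j-i<n,\\ 0,&j-i\ge n.\end{cases}
\]
Taking differences in $i$ and $j$, we find that $\{a_0(i),a_0(j)\}$ equals $a_0(i)a_0(j)$
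for $1\le j-i\le n$ and vanishes for $j-i>n$. This is the familiar quadratic bracket of the
Bogoyavlenskii lattice, and $\cH_1$ generates that lattice in the form given in \cite{s3}:
\[
\partial_1a_0(j)=a_0(j)\sum_{s=1}^n\bigl(a_0(j-s)-a_0(j+s)\bigr).
\]

Proposition \ref{p2} also gives an infinite series of polynomial evolutionary lattices with
three compatible local brackets. They live on $S_l^1\cap S_{l+1}^1$ and have $(l+1)(l+2)$
fields. The first is the Toda lattice. The next has six fields, of weights $1,2,2,3,3,4$.

\end{document}
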